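\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\mco}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb C)}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bP}{\boldsymbol P}

\title{A short proof of the Bisognano-Wichmann property\\ for asymptotically complete massless QFT}
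\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dybalski and Morinelli that an asymptotically complete Haag-Kastler theory of massless particles with helicity zero, or with integer helicities $\pm h$, has the Bisognano-Wichmann property. The proof applies to any family of integer helicities of equal parity, with arbitrary multiplicities. A calculation with Pauli matrices replaces Mackey's subgroup theorem, and the spectral theorem replaces the theory of standard subspaces.
\end{abstract}

\section{Introduction}

Modular theory attaches a one-parameter unitary group to every von Neumann algebra with a cyclic and separating vector. For a wedge algebra and the vacuum of a Wightman theory, Bisognano and Wichmann identified this group with the boosts preserving the wedge \cite{BW76}. This identity, the Bisognano-Wichmann (B-W) property, leads to algebraic spin-statistics and CPT theorems \cite{GL}. It does not follow from the Haag-Kastler axioms alone \cite{LMR16,Mor}, so one looks for physical conditions which imply it.

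One such condition is conformal covariance \cite{BGL93}; see \cite{MNO26} for a recent Lie theoretic generalization. Another is asymptotic completeness. Mund \cite{Mu01} treated massive theories: he established the property for one particle and extended it to scattering states by an induction that builds on work of Landau \cite{La70}. Morinelli \cite{Mo16,Mor} found a sufficient condition for the single-particle step, the \emph{modularity condition}, and checked it for scalar representations. Dybalski and Morinelli \cite{DM} combined these ideas to settle the massless case, and theirs is the only proof of that result known to us. To check the modularity condition for helicities $\pm h$, they disintegrate the restriction of the representation to a subgroup. This takes Mackey's subgroup theorem, an analysis of orbits and double cosets, dilation covariance and direct integrals of von Neumann algebras. They also construct a single-particle net of standard subspaces, to which the criterion of \cite{Mor} is applied.

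Here we keep the two-step plan of \cite{Mu01,DM} and dispense with all of this machinery. There are three simplifications.
\begin{enumerate}
\item In a suitable trivialization of the helicity bundle, the rotation by $\pi$ which reverses the wedge is $(-1)^h$ times a reflection of two coordinates. The modularity condition can be read off from this formula. The coordinates are those used for scalar particles in \cite[Sect.~4]{Mor}, and the role of the sign $(-1)^h$ is visible in the disintegration of \cite{DM}.
\item It follows that the modular operators of two opposite wedges commute on the single-particle space. Locality and the spectral theorem then make them inverse to each other. This replaces the duality argument for standard subspaces in \cite{Mor}.
\item We run Mund's induction on products of fields with ordered velocities, separated by a moving wedge. These products have no contractions, and the fields may be localized anywhere. Thus the correction terms and the Reeh-Schlieder approximation in \cite[Sect.~5]{DM} disappear.
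\end{enumerate}
We take as known Tomita-Takesaki theory, Borchers' commutation theorem, and Buchholz' scattering theory, in terms of which the theorem is formulated. No result of \cite{DM,Mo16,Mor,Mu01} is used.

Sect.~\ref{framework} contains the setting and the theorem, and Sect.~\ref{prelim} collects standard material. The single-particle step is carried out in Sect.~\ref{one} and the induction in Sect.~\ref{many}.

\section{Framework and results}\label{framework}

\subsection{Local nets and wedge algebras}

The setting is that of \cite{DM}. An element $g\in\SLC$ acts on Minkowski space by the Lorentz transformation $\Lambda(g)$ which sends $x_0+\bx\cdot\boldsymbol\sigma$ to $g(x_0+\bx\cdot\boldsymbol\sigma)g^*$, where $\sigma_k$ are the Pauli matrices. The boosts along, and the rotations about, the $k$-th axis are
\[
\la_k(t)=e^{t\sigma_k/2},\qquad r_k(\theta)=e^{i\theta\sigma_k/2}.
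\]

\begin{definition}
A \textbf{local net} $(\A,U,\Om)$ assigns a von Neumann algebra $\A(\mco)\subset B(\HH)$ to each double cone $\mco\subset\RR^{1+3}$, subject to the following conditions.
\begin{enumerate}
\item The assignment preserves inclusions, and algebras of spacelike separated double cones commute.
\item $U$ is a continuous unitary representation of $\RR^{1+3}\rtimes\SLC$, and $U(g)\A(\mco)U(g)^*=\A(g\mco)$.
\item The translations $U(x)=e^{i(P^0x_0-\bP\cdot\bx)}$ satisfy $P^0\geq|\bP|$.
\item $\Om$ is a $U$-invariant unit vector, unique up to a phase, and cyclic for $\bigcup_\mco\A(\mco)$.
\end{enumerate}
\end{definition}

A wedge is a Poincar\'e transform $W=gW_1$ of $W_1=\{x:|x_0|<x_1\}$, and its boosts are $\la_W(t)=g\la_1(t)g^{-1}$. The opposite wedge of $W_1$ is $W_1'=-W_1$. Let $\A(W)$ be the von Neumann algebra generated by all $\A(\mco)$ with $\mco\subset W$. By the Reeh-Schlieder argument and locality, $\Om$ is cyclic and separating for $\A(W)$. We write $\De_W$ for the modular operator.

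\begin{definition}
The net has the \textbf{Bisognano-Wichmann property} if $\De_W^{-it}=U(\la_W(2\pi t))$ for every wedge $W$ and every $t\in\RR$.
\end{definition}

\subsection{Massless particles and asymptotic completeness}

Let $\HH^{(1)}$ be the orthogonal complement of $\Om$ in the kernel of the mass operator, and let $P^{(1)}$ be the projection onto it. The irreducible massless representation of helicity $h$ is denoted by $U_h$ (see Sect.~\ref{helicity}).

\begin{definition}
The net describes \textbf{massless particles with helicities} $h_1,h_2,\ldots\in\mathbb Z$ if $\HH^{(1)}\neq\{0\}$ and $U|_{\HH^{(1)}}$ is a direct sum of finite or infinite multiples of $U_{h_1},U_{h_2},\ldots$
\end{definition}

We recall the asymptotic fields of \cite{Bu77} in the version of \cite{AD17}. Put $B(x)=U(x)BU(x)^*$. Let $\A^{C_*}$ be the span of the operators $\int B(x)(e_\mu\partial^\mu)^5w(x)\,d^4x$, where $B\in\bigcup_\mco\A(\mco)$ is norm smooth under translations, $w\in C_0^\infty(\RR^{1+3})$, and $e$ is a future directed timelike unit vector. This is a $*$-invariant space of smooth, strictly local operators. \emph{Below, $A$ is always a self-adjoint element of $\A^{C_*}$, and $f\in C^\infty(S^2)$ is real.} For $t\geq1$ define the bounded self-adjoint operator
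\begin{equation}\label{approx}
\bar A_t\{f\}=-2\int ds\,t^{-\eps}\kappa\big(t^{-\eps}(s-t)\big)\,s\int_{S^2}d\omega(\bn)\,f(\bn)\,(\partial_0A)(s,s\bn).
\end{equation}
Here $0<\eps<1$, the function $\kappa\geq0$ is smooth with support in $[-1,1]$ and integral one, and $d\omega$ is the invariant probability measure. Let $D$ be the intersection of the domains of all powers of $P^0$.

\begin{theorem}[\cite{Bu77}, {\cite[Sects.~4, 5]{AD17}}]\label{scattering}
\leavevmode
\begin{enumerate}
\item[(a)] For $\Psi\in D$, the limit $A^\out\{f\}\Psi=\lim_{t\to\infty}\bar A_t\{f\}\Psi$ exists and lies in $D$.
\item[(b)] $A^\out\{f\}\Om=f(\bP/|\bP|)P^{(1)}A\Om$, and the vectors $P^{(1)}A\Om$ are total in $\HH^{(1)}$.
\item[(c)] The commutator of two operators $A^\out\{f\}$ is a multiple of the identity on $D$.
\item[(d)] The operators $A^\out=A^\out\{1\}$ are essentially self-adjoint. The closed subspace $\HH^\out$ generated from $\Om$ by the unitaries $e^{iA^\out}$ is the symmetric Fock space over $\HH^{(1)}$. On it $A^\out$ acts as $\Phi(A^\out\Om)$, where $\Phi(\xi)$ is the self-adjoint field $a^*(\xi)+a(\xi)$.
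\end{enumerate}
\end{theorem}

The net is \textbf{asymptotically complete} if $\HH^\out=\HH$. The cases of helicity $0$ and of helicities $(h,-h)$ in the following result constitute the main theorem of \cite{DM}.

\begin{theorem}\label{main}
Let $(\A,U,\Om)$ be an asymptotically complete local net describing massless particles whose helicities are all even or all odd. Then it has the Bisognano-Wichmann property.
\end{theorem}

\begin{proof}
By covariance it suffices to show that
\begin{equation}\label{Z}
Z_t:=\De_{W_1}^{it}\,U(\la_1(2\pi t))
\end{equation}
is the identity. By Lemma~\ref{Zlemma} and Proposition~\ref{oneprop} below, $V=Z_t$ satisfies the hypotheses of Proposition~\ref{manyprop}, which gives $Z_t=1$.
\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Asymptotic fields on Fock space}

In an asymptotically complete net, part (d) of Theorem~\ref{scattering} extends to all $f$:
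\begin{equation}\label{free}
X=\Phi(X\Om)\ \text{ on }D,\qquad\text{for }X=A^\out\{f\}.
\end{equation}
Indeed, by (b)--(d), $X$ and $\Phi(X\Om)$ agree on $\Om$ and have the same scalar commutators with the fields $A_k^\out$. Hence they agree on all vectors $A_1^\out\cdots A_N^\out\Om$. These span a core for the self-adjoint operator $\Phi(X\Om)$, and $X$ is symmetric, so \eqref{free} follows.

\subsection{Modular theory}

Let $\De$ be the modular operator of a von Neumann algebra $\M$ with cyclic and separating vector $\Om$. We use the following facts; see \cite[Sect.~2.5]{BR} for the first two.
\begin{enumerate}
\item[(M1)] $\M\Om$ is a core for $\De^{1/2}$, and $\|\De^{1/2}B\Om\|=\|B^*\Om\|$ for $B\in\M$. The modular operator of $\M'$ is $\De^{-1}$.
\item[(M2)] $\De^{it}\Om=\Om$ and $\De^{it}\M\De^{-it}=\M$. If a unitary $V$ fixes $\Om$, then $V\De V^*$ is the modular operator of $V\M V^*$.
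\item[(M3)] (Borchers' theorem \cite{Bo92,Flo}.) If $T(s)=e^{isQ}$ fixes $\Om$, $\pm Q\geq0$, and $T(s)\M T(s)^*\subset\M$ for $s\geq0$, then $\De^{it}T(s)\De^{-it}=T(e^{\mp2\pi t}s)$.
\end{enumerate}
They have a well-known consequence for the operator \eqref{Z}, cf.\ \cite{Mu01,Mor}.

\begin{lemma}\label{Zlemma}
$Z_t$ fixes $\Om$ and satisfies $Z_t\A(W_1)Z_t^*=\A(W_1)$. It commutes with $U(\la_1(s))$, $U(r_1(\theta))$ and all translations.
\end{lemma}

\begin{proof}
The first statement holds for both factors of $Z_t$. The transformations $\la_1(s)$, $r_1(\theta)$ and the translations in $x_2,x_3$ preserve $W_1$ and commute with $\la_1$. By (M2), their unitaries commute with both factors. For $e_\pm=(\pm1,1,0,0)$, the group $U(se_\pm)=e^{is(\pm P^0-P^1)}$ satisfies the hypotheses of (M3). So conjugation by $\De_{W_1}^{it}$ rescales $s$ by $e^{\mp2\pi t}$, while conjugation by $U(\la_1(2\pi t))$ rescales it by $e^{\pm2\pi t}$.
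\end{proof}

\subsection{Helicity representations}\label{helicity}

The stabilizer of $q=(1,0,0,1)$ in $\SLC$ consists of the matrices $k=\left(\begin{smallmatrix}z&w\\0&\bar z\end{smallmatrix}\right)$ with $|z|=1$. Put $\chi_h(k)=z^{2h}$. By definition, $U_h$ acts on functions on $\SLC$ obeying $\psi(gk)=\chi_h(k)^{-1}\psi(g)$, according to
\begin{equation}\label{wigner}
(U_h(x,g_0)\psi)(g)=e^{ip\cdot x}\,\psi(g_0^{-1}g),\qquad p=\Lambda(g)q.
\end{equation}
The modulus $|\psi|$ depends only on $p$, and $\|\psi\|^2=\int|\psi|^2\,d^3p/p_0$.

\section{Bisognano-Wichmann property for one particle}\label{one}

In this section the helicities are all even or all odd. Asymptotic completeness is not needed. The rotation $\rho=r_3(\pi)=i\sigma_3$ maps $W_1$ onto $W_1'$. We begin with the modularity condition.

\begin{lemma}\label{rotation}
A bounded operator on $\HH^{(1)}$ which commutes with the translations and with all $U(\la_1(s))$ and $U(r_1(\theta))$ also commutes with $U(\rho)$.
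\end{lemma}

\begin{proof}
Consider first one summand $U_h$, and set
\[
g(y,\varphi,u)=\la_1(y)\,r_1(\varphi)\,\la_3(u),\qquad\text{so that}\qquad p=e^u(\cosh y,\sinh y,\sin\varphi,\cos\varphi).
\]
With $y,u\in\RR$ and $\varphi\in\TT=\RR/2\pi\mathbb Z$, these are coordinates on the light cone minus two rays, and $d^3p/p_0=dy\,d\varphi\,e^{2u}du$. Since $\chi_h(-1)=1$, the function $\psi(y,\varphi,u):=\psi(g(y,\varphi,u))$ is $2\pi$-periodic in $\varphi$. This identifies the representation space with $L^2(\RR\times\TT)\otimes L^2(\RR,e^{2u}du)$.

The groups $\la_1$ and $r_1$ commute. As $\sigma_3$ anticommutes with $\sigma_1$, we also have $\rho^{-1}g(y,\varphi,u)=g(-y,-\varphi,u)\rho^{-1}$. Since $\chi_h(\rho)=(-1)^h$, formula \eqref{wigner} gives
\begin{align}
\big(U_h(\la_1(s)r_1(\theta))\psi\big)(y,\varphi,u)&=\psi(y-s,\varphi-\theta,u),\label{shift}\\
\big(U_h(\rho)\psi\big)(y,\varphi,u)&=(-1)^h\,\psi(-y,-\varphi,u).\label{flip}
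\end{align}

Now add up the summands, so that $\HH^{(1)}=L^2(\RR\times\TT)\otimes\mathcal K$ for some Hilbert space $\mathcal K$. The sign in \eqref{flip} is the same for all of them, hence $U(\rho)\in B(L^2(\RR\times\TT))\otimes1$. An operator as in the statement commutes with all bounded functions of the momentum, in particular with those of $(y,\varphi)$, and with the shifts \eqref{shift}. Multiplications and shifts act irreducibly on $L^2(\RR\times\TT)$, because their commutant consists of shift-invariant multiplication operators. So the operator commutes with all of $B(L^2(\RR\times\TT))\otimes1$.
\end{proof}

\begin{proposition}\label{oneprop}
$Z_t=1$ on $\HH^{(1)}$ for all $t\in\RR$.
\end{proposition}

\begin{proof}
Write $\De=\De_{W_1}$ and $\hat\De=\De_{W_1'}=U(\rho)\De U(\rho)^*$. By Lemma~\ref{Zlemma}, $P^{(1)}$ commutes with $Z_t$. It also commutes with $U$, hence with $\De^{it}$ and $\hat\De^{it}$. By Lemmas~\ref{Zlemma} and \ref{rotation}, $Z_t$ commutes with $U(\rho)$ on $\HH^{(1)}$. Since $\rho\la_1(s)\rho^{-1}=\la_1(-s)$, we obtain on $\HH^{(1)}$
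\begin{equation}\label{opposite}
\hat\De^{it}=U(\rho)\,Z_t\,U(\la_1(-2\pi t))\,U(\rho)^*=Z_t\,U(\la_1(2\pi t))=\De^{it}\,U(\la_1(4\pi t)).
\end{equation}
The boosts $U(\la_1(s))$ commute with $\De$. So the restrictions of $\De$ and $\hat\De$ to $\HH^{(1)}$ commute strongly.

By locality, $\A(W_1')\subset\A(W_1)'$. Thus (M1) gives
\[
\|\hat\De^{1/2}B\Om\|=\|B^*\Om\|=\|\De^{-1/2}B\Om\|,\qquad B\in\A(W_1').
\]
Since $\A(W_1')\Om$ is a core for $\hat\De^{1/2}$, it follows that $\|\hat\De^{1/2}\xi\|=\|\De^{-1/2}\xi\|$ for all $\xi$ in the domain of $\hat\De^{1/2}$. On a joint spectral subspace of $\HH^{(1)}$ where $\hat\De$ and $\De^{-1}$ are both bounded, they therefore have the same quadratic form, and so they coincide. Such subspaces are total, so $\hat\De=\De^{-1}$ on $\HH^{(1)}$. Now \eqref{opposite} reads $Z_{2t}=1$ on $\HH^{(1)}$.
\end{proof}

\section{Bisognano-Wichmann property for scattering states}\label{many}

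In this section the net is asymptotically complete. Call a sequence of fields $X_k=A_k^\out\{f_k\}$, $k=1,\ldots,N$, \textbf{ordered} if there are disjoint compact intervals $I_1>\cdots>I_N$ such that $n_1\in I_k$ for all $\bn=(n_1,n_2,n_3)\in\supp f_k$.

\begin{lemma}\label{total}
The vectors $X_1\cdots X_N\Om$, with $N\geq0$ and $X_1,\ldots,X_N$ ordered, are total in $\HH$.
\end{lemma}

\begin{proof}
Fix $I_1>\cdots>I_N$. The velocity $v=P^1/P^0$ on $\HH^{(1)}$ has no eigenvalues. So, by Theorem~\ref{scattering}(b), as $A_k$ and $f_k$ vary the vectors $\xi_k=X_k\Om$ form a total subset of the spectral subspace $\{v\in I_k\}$. These subspaces are mutually orthogonal, so \eqref{free} gives
\[
X_1\cdots X_N\Om=a^*(\xi_1)\cdots a^*(\xi_N)\Om.
\]
A symmetric $N$-particle wave function orthogonal to all these vectors therefore vanishes almost everywhere on the set $\{v_1\in I_1,\ldots,v_N\in I_N\}$, where $v_k$ is the velocity of the $k$-th particle. Countably many such sets cover $\{v_1>\cdots>v_N\}$. By symmetry, the wave function vanishes outside the null set on which two velocities agree.
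\end{proof}

\begin{proposition}\label{manyprop}
Let $V$ be a unitary which commutes with the translations and satisfies $V\A(W_1)V^*=\A(W_1)$. If $V=1$ on $\mathbb C\Om\oplus\HH^{(1)}$, then $V=1$.
\end{proposition}

\begin{proof}
Note that $VD=D$. We claim that for every ordered pair $X=A^\out\{f\}$, $X'=A'^{\,\out}\{f'\}$,
\begin{equation}\label{commute}
[VXV^*,X']=0\quad\text{on }D.
\end{equation}
Choose $c\in\RR$ and $\delta>0$ with $n_1\geq c+\delta$ on $\supp f$ and $n_1\leq c-\delta$ on $\supp f'$, and put $b_t=(t,ct,0,0)$. In \eqref{approx} we have $|s-t|\leq t^\eps$. So, for $\bn\in\supp f$, the vector $z=(s,s\bn)-b_t$ satisfies
\[
|z_0|\leq t^\eps,\qquad z_1\geq\delta t-t^\eps.
\]
As $\partial_0A$ is strictly local and $\eps<1$, it follows that $\bar A_t\{f\}\in\A(W_1+b_t)$ for large $t$. In the same way, $\bar A'_t\{f'\}\in\A(W_1'+b_t)$. Conjugation by $V$ preserves $\A(W_1+b_t)$, so locality yields
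\[
\big\langle V\bar A_t\{f\}V^*\Psi,\ \bar A'_t\{f'\}\Psi'\big\rangle=\big\langle\bar A'_t\{f'\}\Psi,\ V\bar A_t\{f\}V^*\Psi'\big\rangle,\qquad\Psi,\Psi'\in D.
\]
By Theorem~\ref{scattering}(a) we may let $t\to\infty$. The limit operators are symmetric and preserve $D$, so \eqref{commute} follows. The same argument with $1$ in place of $V$ gives $[X,X']=0$.

We now show by induction on $N$ that $V$ fixes the vectors of Lemma~\ref{total}. For $N=0$ this is assumed. Let $X_1,\ldots,X_N$ be ordered, and suppose that $V$ fixes $X_2\cdots X_N\Om$. By \eqref{commute} and because $X_1\Om\in\HH^{(1)}$,
\begin{align*}
VX_1X_2\cdots X_N\Om&=(VX_1V^*)\,X_2\cdots X_N\Om=X_2\cdots X_N\,VX_1\Om\\
&=X_2\cdots X_N\,X_1\Om=X_1X_2\cdots X_N\Om.
\end{align*}
Hence $V=1$, by Lemma~\ref{total}.
\end{proof}

\section{Conclusion and outlook}

The operator $Z_t$ measures the failure of the B-W property. On the single-particle space it commutes with a rotation which reverses the wedge, and locality then forces it to be trivial there. Since it preserves all translates of the wedge algebra, it is trivial on scattering states as well.

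Each hypothesis of Theorem~\ref{main} enters in one step. Asymptotic completeness is used only in Sect.~\ref{many}. The parity of the helicities is used only to make the sign in \eqref{flip} constant. If both parities occur, $U(\rho)$ acts non-trivially on $\mathcal K$, and the proof would require the additional information that $Z_t$ commutes with $(-1)^h$. We do not address this case here, nor the questions raised in \cite{DM} about half-integer helicities and theories which also contain massive particles.

\begin{thebibliography}{MNO26}

\bibitem[AD17]{AD17} S.~Alazzawi, W.~Dybalski, \emph{Compton scattering in the Buchholz-Roberts framework of relativistic QED}, Lett. Math. Phys. \textbf{107} (2017), 81--106; arXiv:1509.03997.

\bibitem[BW76]{BW76} J.~J.~Bisognano, E.~H.~Wichmann, \emph{On the duality condition for quantum fields}, J. Math. Phys. \textbf{17} (1976), 303--321.

\bibitem[Bo92]{Bo92} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun. Math. Phys. \textbf{143} (1992), 315--332.

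\bibitem[BR87]{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem[BGL93]{BGL93} R.~Brunetti, D.~Guido, R.~Longo, \emph{Modular structure and duality in conformal quantum field theory}, Commun. Math. Phys. \textbf{156} (1993), 201--219.

\bibitem[Bu77]{Bu77} D.~Buchholz, \emph{Collision theory for massless bosons}, Commun. Math. Phys. \textbf{52} (1977), 147--173.

\bibitem[DM20]{DM} W.~Dybalski, V.~Morinelli, \emph{The Bisognano-Wichmann property for asymptotically complete massless QFT}, Commun. Math. Phys. \textbf{380} (2020), 1267--1294; arXiv:1909.12809.

\bibitem[Fl98]{Flo} M.~Florig, \emph{On Borchers' theorem}, J. Math. Phys. \textbf{39} (1998), 3242--3244.

\bibitem[GL95]{GL} D.~Guido, R.~Longo, \emph{An algebraic spin and statistics theorem}, Commun. Math. Phys. \textbf{172} (1995), 517--533.

\bibitem[La70]{La70} L.~J.~Landau, \emph{Asymptotic locality and the structure of local internal symmetries}, Commun. Math. Phys. \textbf{17} (1970), 156--176.

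\bibitem[LMR16]{LMR16} R.~Longo, V.~Morinelli, K.-H.~Rehren, \emph{Where infinite spin particles are localizable}, Commun. Math. Phys. \textbf{345} (2016), 587--614.

\bibitem[Mo16]{Mo16} V.~Morinelli, \emph{An algebraic condition for the Bisognano-Wichmann property}, arXiv:1604.04750.

\bibitem[Mo18]{Mor} V.~Morinelli, \emph{The Bisognano-Wichmann property on nets of standard subspaces, some sufficient conditions}, Ann. Henri Poincar\'e \textbf{19} (2018), 937--958; arXiv:1703.06831.

\bibitem[MNO26]{MNO26} V.~Morinelli, K.-H.~Neeb, G.~\'Olafsson, \emph{Orthogonal pairs of Euler elements II: Geometric Bisognano--Wichmann and Spin--Statistics Theorems}, arXiv:2603.26390.

\bibitem[Mu01]{Mu01} J.~Mund, \emph{The Bisognano-Wichmann theorem for massive theories}, Ann. Henri Poincar\'e \textbf{2} (2001), 907--926.

\end{thebibliography}

\end{document}
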